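\documentclass[leqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmstar}{Theorem}
\renewcommand{\thethmstar}{\Alph{thmstar}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\wm}{\mathrm{wm}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\tmu}{\tilde\mu}

\begin{document}

\begin{center}
\textbf{\LARGE A short proof of Raum's classification results\\[3pt]
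for free Bogoljubov crossed products}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\textbf{Abstract.} We give short proofs of Raum's isomorphism and
non-isomorphism theorems for crossed products by free Bogoljubov actions of
$\ZZ$. The isomorphisms come from a single change of free basis and from
Schreier's index formula. The non-isomorphisms come from nuclearity of the
Toeplitz algebra and Popa's intertwining criterion. No deformation and no
structure theory of amalgamated free products is needed. As a by-product, the
crossed product of a faithful almost periodic representation depends only on
its dimension, which disproves a conjecture of Raum.
\end{quote}

\section{Introduction}

An orthogonal representation $(\pi,H)$ of $\ZZ$ induces an action of $\ZZ$ on
Voiculescu's free Gaussian algebra $\Gamma(H)''$. The \emph{free Bogoljubov
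crossed products} $M_\pi=\Gamma(H)''\rtimes\ZZ$ are discrete analogues of the
cores of free Araki--Woods factors, and Houdayer and Shlyakhtenko \cite{HS11}
found new strongly solid factors among them. Raum \cite{Rau14} studied how much
of $\pi$ is remembered by $M_\pi$. His classification consists of two
isomorphism theorems and a rigidity theorem
\cite[Theorems 4.2, 4.3 and 6.4]{Rau14}. We reprove all three in full, as
Theorems \ref{A}, \ref{B} and \ref{C} below.

Write $\pi=\pi_\ap\oplus\pi_\wm$ for the decomposition into an almost periodic
and a weakly mixing part, and $K_\pi\leq\rS^1$ for the group generated by the
complex eigenvalues of $\pi(1)$. Section \ref{sec:structure} contains three
elementary computations. They appear in \cite{Rau14} in other forms, and we
include their proofs. The isomorphism theorems are proved in Section
\ref{sec:ap}.

\begin{thmstar}[See Section \ref{sec:periodic}]\label{A}
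Let $\pi$ be non-faithful of dimension at least $2$. Put $T=[\ZZ:\ker\pi]$ and
$r=1+(\dim\pi-1)/T$. Then
\[
 (\rL\ZZ\subset M_\pi)\cong
 \bigl(\rL^\infty([0,1])\ot\CC^T\subset\rL^\infty([0,1])\ot\rL\FF_r\bigr).
\]
\end{thmstar}

\begin{thmstar}[See Section \ref{sec:subgroup}]\label{B}
If $\pi_\wm\cong\rho_\wm$, $\dim\pi_\ap=\dim\rho_\ap$ and $K_\pi=K_\rho$, then
there is an isomorphism $M_\pi\cong M_\rho$ which is the identity on $\rL\ZZ$.
\end{thmstar}

Raum deduces Theorem \ref{A} from Theorem \ref{B}, the free dimension calculus
of Dykema and Redelmeier \cite{DR13} and a factoriality theorem of Houdayer and
Vaes \cite{HV13}. We instead compute one corner of $M_\pi$. For Theorem \ref{B}
we keep his idea of changing a free basis. We show that one move takes each of
the two representations to a common normal form, which removes the case
analysis.

Sections \ref{sec:solidity} and \ref{sec:rigidity} prove the rigidity theorem.

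\begin{thmstar}[See Section \ref{sec:rigidity}]\label{C}
Let $\lambda$ stand for any non-zero multiple of the regular representation,
$\sigma$ for any almost periodic representation of dimension at least $2$, and
$\rho$ for any non-zero representation whose spectral measure is non-atomic and
has all its convolution powers singular. Representations from two different
classes below have non-isomorphic free Bogoljubov crossed products.
\begin{center}
\begin{tabular}{rl@{\qquad}rl}
\textup{(1)} & $\lambda\oplus\sigma$ with $\sigma$ faithful; &
\textup{(2)} & $\lambda\oplus\sigma$ with $\sigma$ non-faithful;\\
\textup{(3)} & $\rho\oplus\sigma$ with $\sigma$ faithful; &
\textup{(4)} & $\rho\oplus\sigma$ with $\sigma$ non-faithful;\\
\textup{(5)} & faithful $\sigma$; &
\textup{(6)} & non-faithful $\sigma$;\\
\textup{(7)} & \multicolumn{3}{l}{sums of a mixing representation and one of
dimension at most $1$.}
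\end{tabular}
\end{center}
\end{thmstar}

The original proof locates $\rL\ZZ$ inside $M_\pi$ through its non-amenable
\emph{normaliser}. This takes the main theorem of \cite{HS11}, and with it
malleable deformations, the complete metric approximation property and weak
compactness. Class (7) is separated by strong solidity, using Ioana's work on
amalgamated free products \cite{Ioa15}. Our starting point is that the
\emph{relative commutant} of $\rL\ZZ$ is already non-amenable in classes
(1)--(6). Relative commutants are much easier to control, and Theorem
\ref{thm:solid} does so in less than a page.

Relative commutants play the same role for actions of $\mathbb R$ in
\cite{HSV19,KS20}. We claim no novelty for the statement of Theorem
\ref{thm:solid}. Its proof adapts Ozawa's averaging argument
\cite{Oza04,Oza06}, with a passage to the bidual in place of local reflexivity.
For the use of creation operators in such arguments see \cite{Shl04,HIK21}. We
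then compose two intertwiners, an elementary substitute for the result of Vaes
\cite[Proposition 3.5]{Vae09} used by Raum. The final invariant, the spectral
measure class of the $\rL\ZZ$-bimodule $\rL^2(M_\pi)$, is Raum's. We do not need
its multiplicity function.

Two supplements, Sections \ref{sec:dimension} and \ref{sec:strong}, play no
part in the proofs of Theorems \ref{A}--\ref{C}. The second derives Raum's
strong solidity theorem directly from \cite{HS11}. The first proves the
following statement, known in dimension two \cite[Corollary 4.5]{Rau14}. We
have not seen the general case in the literature.

\begin{thmstar}[See Section \ref{sec:dimension}]\label{D}
For faithful almost periodic $\pi$, the inclusion $\rL\ZZ\subset M_\pi$ depends
up to isomorphism only on $\dim\pi$.
\end{thmstar}

In particular, the abstract group $K_\pi$ is not an invariant of $M_\pi$ in
infinite dimension, contrary to \cite[Conjecture 4.6]{Rau14}.

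\section{Preliminaries}

\subsection{Free Bogoljubov actions}\label{sec:fock}

All representations act on separable spaces. Let
$\cF(H)=\CC\Omega\oplus\bigoplus_{n\geq1}H_\CC^{\ot n}$ be the full Fock space,
with left and right creation operators $\ell(\xi)$ and $r(\xi)$. The algebra
$\Gamma(H)''$ is generated by the semicircular elements
$s(\xi)=\ell(\xi)+\ell(\xi)^*$, $\xi\in H$. We use the following standard facts
\cite{Voi90,VDN92}.

The vacuum state $\tau$ is a faithful trace, and $\rL^2(\Gamma(H)'')=\cF(H)$.
Elementary tensors belong to $\Gamma(H)''\Omega$, and right multiplication by
$s(\xi)$ is $r(\xi)+r(\xi)^*$. Orthogonal subspaces of $H$ generate free
subalgebras. If $\xi,\eta$ are orthonormal and $c=s(\xi)+is(\eta)$ has polar
decomposition $v|c|$, then $v$ is a Haar unitary, $|c|$ has non-atomic
distribution, and $v$ and $|c|$ are $*$-free. We also use the amplification
formula for interpolated free group factors \cite{Dyk94,Rad94}:
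\begin{equation}\label{eq:amp}
 \mathrm M_T(\CC)\ot\rL\FF_n\cong\rL\FF_{1+(n-1)/T^2},
 \qquad 2\leq n\leq\infty .
\end{equation}

The free Bogoljubov automorphism $\alpha$ is given by
$\alpha(s(\xi))=s(\pi(1)\xi)$. It acts on $\cF(H)$ as
$U=\bigoplus_{n\geq0}\pi(1)^{\ot n}$. Let $u\in M=M_\pi$ be the unitary
implementing $\alpha$. We identify $A=\rL\ZZ=\{u\}''$ with
$\rL^\infty(\rS^1,m)$, where $m$ is Haar measure and $u(t)=t$. We identify
$\rL^2(M)$ with $\cF(H)\ot\ell^2(\ZZ)$ by $xu^n\mapsto x\Omega\ot\delta_n$.

Let $\mu$ be a symmetric measure of mass at most one representing the maximal
spectral type of $\pi(1)$. Then $U$ has maximal spectral type
\[
 \tmu=\sum_{n\geq0}2^{-n}\mu^{*n}.
\]
A convolution with a non-atomic factor is non-atomic, so the set of atoms of
$\tmu$ is $K_\pi$. Note that $\pi_\ap$ is faithful exactly when $K_\pi$ is
infinite.

\subsection{Intertwiners}

\begin{theorem}[{\cite[Theorem 2.1 and Corollary 2.3]{Pop06}}]\label{thm:popa}
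Let $M$ be a tracial von Neumann algebra, $p\in M$ a non-zero projection, and
$A\subset M$, $B\subset pMp$ von Neumann subalgebras. Exactly one of the
following holds.
\begin{itemize}
\item There is a net of unitaries $w_i\in B$ with $\|\rE_A(xw_iy)\|_2\to0$ for
all $x,y\in M$.
\item There are a projection $e\in B$, a normal $*$-homomorphism
$\theta:eBe\to A$, possibly non-unital, and a non-zero partial isometry
$v\in eM$ with $bv=v\theta(b)$ for all $b\in eBe$.
\end{itemize}
\end{theorem}

In the second case one writes $B\prec A$. If $B$ is abelian, we can extend
$\theta$ to $B$ by $b\mapsto\theta(be)$. We call $v\in pM$ an
\emph{intertwiner from $B$ to $A$} if $bv=v\theta(b)$ for all $b\in B$, for
some normal $*$-homomorphism $\theta:B\to A$. Then $vv^*$ commutes with $B$ and
$v^*v$ commutes with $\theta(B)$. The polar part of $v$ is an intertwiner for
the same $\theta$.

\subsection{Nuclear C$^*$-algebras}\label{sec:nuclear}

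The Toeplitz--Cuntz algebra $\mathrm C^*(1,\ell(\xi):\xi\in H)$ is nuclear
\cite{Cun77}. Nuclearity passes to quotients and to crossed products by $\ZZ$,
and the bidual of a nuclear C$^*$-algebra is injective \cite{EL77}. All of this
can be found in \cite{BO08}. For von Neumann algebras, ``amenable'' means
injective. Amenability passes to von Neumann subalgebras of tracial algebras.

\section{General structure of $M_\pi$}\label{sec:structure}

We write $\FF_X$ for the free group on a set $X$ and $v_g$ for the canonical
unitaries of $\rL\FF_X$.

\begin{lemma}\label{lem:model}
Let $\pi$ be almost periodic. There are a set $X$ with $|X|=\dim\pi$, a
surjective homomorphism $\chi:\FF_X\to K_\pi$ and a trace preserving
identification $\Gamma(H)''=\rL\FF_X$ such that $\alpha(v_g)=\chi(g)v_g$. In a
decomposition of $\pi$ into irreducibles, a summand with eigenvalues $k,\bar k$,
where $\operatorname{Im}k>0$, contributes two letters with values $k$ and $1$.
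A one dimensional summand contributes one letter, whose value is its eigenvalue.

Consequently $M_\pi=A\rtimes\FF_X$, where $g$ rotates $\rS^1$ by $\chi(g)$.
\end{lemma}

\begin{proof}
By freeness, the first assertion reduces to irreducible $\pi$. In dimension two,
choose orthonormal $\xi,\eta$ such that $c=s(\xi)+is(\eta)=v|c|$ satisfies
$\alpha(c)=kc$. Then $\alpha(v)=kv$ and $\alpha(|c|)=|c|$. As letters take $v$
and a Haar unitary generating $\{|c|\}''$. In dimension one, let $s$ be the
semicircular generator and $F$ the distribution function of $|s|$. The Haar
unitary $\operatorname{sign}(s)\exp(\pi iF(|s|))$ generates $\{s\}''$ and changes
sign when $s$ does.

The last assertion follows from $v_guv_g^*=\chi(g)^{-1}u$ and $\rE_A(v_g)=0$ for
$g\neq e$.
\end{proof}

\begin{lemma}\label{lem:commutant}
If $\dim\pi_\ap\geq2$, then $A'\cap M_\pi=\rL G\ot A$ for a non-abelian free
group $G$. In particular, this algebra has centre $A$ and no amenable direct
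summand.
\end{lemma}

\begin{proof}
An element $\sum_n x_nu^n$ commutes with $u$ if and only if all $x_n$ are fixed
by $\alpha$. On $\cF(H)\ominus\cF(H_\ap)$ the spectral type of $U$ is
non-atomic, so fixed elements lie in $\Gamma(H_\ap)''=\rL\FF_X$. There the fixed
point algebra is $\rL G$ with $G=\ker\chi$. The free group $G$ is non-abelian,
since it contains $[\FF_X,\FF_X]$.
\end{proof}

\begin{lemma}\label{lem:spectral}
The joint spectral measure on $\rS^1\times\rS^1$ of left and right
multiplication by $u$ on $\rL^2(M_\pi)$ has the same null sets as
\[
 \nu=\int_{\rS^1}(\tmu*\delta_t)\ot\delta_t\rd m(t).
\]
\end{lemma}

\begin{proof}
After Fourier transform in $\ell^2(\ZZ)$, the two operators are $U\ot t$ and
$1\ot t$ on $\cF(H)\ot\rL^2(\rS^1)$. The measure $\nu$ is the image of
$\tmu\ot m$ under $(k,t)\mapsto(kt,t)$.
\end{proof}

\section{Almost periodic representations}\label{sec:ap}

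\subsection{Periodic representations}\label{sec:periodic}

\begin{proof}[Proof of Theorem \ref{A}]
Here $K_\pi$ is the group of $T$-th roots of unity. Write $M=A\rtimes\FF_X$ as in
Lemma \ref{lem:model}. By Schreier's formula, $G=\ker\chi$ is free of rank
$n=1+T(\dim\pi-1)$. Let $p\in A$ be the indicator function of an arc of measure
$1/T$. Its $T$ distinct conjugates $v_gpv_g^*$ sum to $1$, and the $v_g$
normalise $A$. Hence
\[
 (A\subset M)\cong(\CC^T\ot Ap\subset\mathrm M_T(\CC)\ot pMp).
\]
We have $pv_gp=0$ for $g\notin G$, while $G$ acts trivially on $A$. So
$pMp=Ap\ot\rL G$. Now $Ap\cong\rL^\infty([0,1])$, and \eqref{eq:amp} gives
$\mathrm M_T(\CC)\ot\rL\FF_n\cong\rL\FF_r$.
\end{proof}

\subsection{Representations with the same eigenvalue group}\label{sec:subgroup}

\begin{proof}[Proof of Theorem \ref{B}]
We show that the two actions of $\ZZ$ are conjugate. Since
$\Gamma(H)''=\Gamma(H_\ap)''*\Gamma(H_\wm)''$ equivariantly, we may assume that
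$\pi$ and $\rho$ are almost periodic, of dimension $d$ and with eigenvalue group
$K$. Let $\Sigma_\pi$ be the set of eigenvalues $k$ of $\pi(1)$ with
$\operatorname{Im}k>0$ or $k=-1$, and put $\Sigma=\Sigma_\pi\cup\Sigma_\rho$.

If $d$ is finite, then $|\Sigma|\leq d$. Indeed, each representation has at most
$d/2$ eigenvalues with positive imaginary part, and strictly fewer if it has the
eigenvalue $-1$.

Take $X$ and $\chi$ for $\pi$ from Lemma \ref{lem:model}, and choose
$X_0\subset X$ which $\chi$ maps bijectively onto $\Sigma_\pi$. If $d$ is
infinite, so is $X\setminus X_0$, because every letter with non-real value comes
with a letter of value $1$. We have $\chi(\FF_{X_0})=K$. For any words
$w_x\in\FF_{X_0}$, the substitution
\[
 \gamma(x)=x\quad(x\in X_0),\qquad\gamma(x)=w_xx\quad(x\notin X_0)
\]
is an automorphism of $\FF_X$, whose inverse uses the words $w_x^{-1}$. Replacing
$\chi$ by $\chi\circ\gamma$ gives a conjugate action, and lets us prescribe the
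values on $X\setminus X_0$ freely in $K$. Arrange that each element of $\Sigma$
is the value of exactly one letter and that all other letters, infinitely many
if $d=\infty$, have value $1$. The resulting action depends only on $d$ and
$\Sigma$, and these are symmetric in $\pi$ and $\rho$.
\end{proof}

\subsection{Supplement: faithful representations}\label{sec:dimension}

The words $w_x$ above may be replaced by elements of a full group, as one does
when modifying graphings in the theory of cost \cite{Gab00}. For a family
$\beta=(\beta_x)_{x\in X}$ of automorphisms of $(\rS^1,m)$, let
$M(\beta)=A\rtimes_\beta\FF_X$.

\begin{lemma}\label{lem:full}
Let $X_0\subset X$. Assume that $\beta'_x=\beta_x$ for $x\in X_0$, and that
$\beta'_x\beta_x^{-1}$ preserves almost every $\FF_{X_0}$-orbit for
$x\notin X_0$. Then $M(\beta)\cong M(\beta')$ by an isomorphism which is the
identity on $A$.
\end{lemma}

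\begin{proof}
Put $P=A\rtimes\FF_{X_0}$. For $x\notin X_0$, partition $\rS^1$ into sets $E_g$,
$g\in\FF_{X_0}$, on which $\beta'_x\beta_x^{-1}=\beta_g$. The unitary
$w_x=\sum_gv_g1_{E_g}\in P$ implements $\beta'_x\beta_x^{-1}$. Set $v'_x=w_xv_x$
for $x\notin X_0$ and $v'_x=v_x$ for $x\in X_0$. These unitaries implement
$\beta'$, and together with $A$ they generate $M(\beta)$. It remains to show that
$\rE_A(v'_g)=0$ for $g\notin\FF_{X_0}$.

Write $g=g_0x_1^{\epsilon_1}g_1\cdots x_n^{\epsilon_n}g_n$ in reduced form, with
$n\geq1$, $g_j\in\FF_{X_0}$, $x_j\notin X_0$ and $\epsilon_j=\pm1$. Then
$v'_g=p_0v_{x_1}^{\epsilon_1}p_1\cdots v_{x_n}^{\epsilon_n}p_n$ with $p_j\in P$.
If $x_j=x_{j+1}$ and $\epsilon_j=-\epsilon_{j+1}$, then $g_j\neq e$ and $p_j$ is
$v_{g_j}$ or $w_{x_j}^*v_{g_j}w_{x_j}$, so that $\rE_A(p_j)=0$. Approximate the
$p_j$ strongly and boundedly by finite Fourier sums with the same property. In
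the resulting products no letter $x_j$ cancels, so $\rE_A(v'_g)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
By Lemma \ref{lem:model}, $M_\pi=M(\beta)$, where $\beta_x$ is rotation by
$\chi(x)$. Since $K_\pi$ is infinite, it acts ergodically on $\rS^1$. Moreover
$\pi$ has a non-real eigenvalue, so some letter $y$ has $\beta_y=\id$.

All ergodic measure preserving actions of countable abelian groups on non-atomic
standard probability spaces are orbit equivalent \cite{Dye63,OW80}. So there is
an automorphism $S$ of $(\rS^1,m)$ which has the same orbits as $K_\pi$ and is
conjugate to an irrational rotation fixed in advance. Apply Lemma \ref{lem:full}
with $X_0=X\setminus\{y\}$ to replace $\beta_y$ by $S$. Apply it again with
$X_0=\{y\}$ to replace every other $\beta_x$ by $\id$. Up to conjugacy, the
family $(S,\id,\id,\dots)$ depends only on $|X|=\dim\pi$.
\end{proof}

\section{Solidity relative to $\rL\ZZ$}\label{sec:solidity}

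\subsection{Arbitrary representations}

\begin{theorem}\label{thm:solid}
Let $M=M_\pi$, let $p\in M$ be a non-zero projection and let $B\subset pMp$ be a
von Neumann subalgebra. If $B\not\prec A$, then $Q=B'\cap pMp$ is amenable.
\end{theorem}

\begin{proof}
Take unitaries $w_i\in B$ as in Theorem \ref{thm:popa}. Define a completely
positive contraction on $\mathcal B(\rL^2(M))$ by
\[
 \Phi(Z)=\lim_i w_i^*Zw_i ,
\]
a weak limit along a cofinal ultrafilter. It is bimodular over the right
multiplications $R(x)$, $x\in M$. It maps $M$ into $M$ and is the identity on
$Q$. Its restriction to $M$ is normal, because $\tau\circ\Phi\leq\tau$ on $M_+$.

Put $L(\xi)=\ell(\xi)\ot1$ and $\cT=\mathrm C^*(u,L(\xi):\xi\in H)$. Since
$uL(\xi)u^*=L(\pi(1)\xi)$, the algebra $\cT$ is a quotient of a crossed product of
the Toeplitz--Cuntz algebra by $\ZZ$. So $\cT^{**}$ is injective, by Section
\ref{sec:nuclear}.

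We claim that $\Phi(\cT)\subset M$. Let $e_A$ be the projection onto
$\rL^2(A)=\Omega\ot\ell^2(\ZZ)$, and let $W$ be a word in the operators
$u^{\pm1}$, $L(\xi)$, $L(\xi)^*$. The operator $W^*$ commutes with $R(A)$, and it
maps $1\in\rL^2(M)$ to a multiple of an elementary tensor, hence to an element
$y\in M$. Therefore $W^*e_A=ye_A$. For $x\in M$ we get
$\|e_AWw_ix\|_2=\|\rE_A(y^*w_ix)\|_2\to0$, and so
\begin{equation}\label{eq:kill}
 \Phi(Ze_AW)=0\qquad\text{for all }Z\in\mathcal B(\rL^2(M)).
\end{equation}
On $\cF(H)\ot\delta_n$, the operator $R(s(\eta))$ is
$r(\pi(n)\eta)+r(\pi(n)\eta)^*$. Its commutators with $\ell(\xi)$ and
$\ell(\xi)^*$ are $\pm\langle\xi,\pi(n)\eta\rangle$ times the projection onto
$\CC\Omega$. So the commutator of $R(s(\eta))$ with any letter of $W$ has the form
$Ze_A$. The Leibniz rule and \eqref{eq:kill} give
\[
 [R(s(\eta)),\Phi(W)]=\Phi([R(s(\eta)),W])=0 .
\]
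As $\Phi(W)$ also commutes with $R(u)$, it lies in $R(M)'=M$. This proves the
claim.

Let $\Psi:\cT^{**}\to M$ be the normal extension of $\Phi|_\cT$. The algebra
$\cA=\mathrm C^*(u,s(\xi):\xi\in H)\subset\cT$ is weakly dense in $M$. So there is
a normal surjection $q:\cA^{**}\to M$ extending the inclusion, and it has a
$*$-homomorphic section $j:M\to\cA^{**}\subset\cT^{**}$. The normal maps $\Psi$
and $\Phi\circ q$ agree on $\cA$, hence on $\cA^{**}$. Thus $\Psi\circ j=\Phi$ on
$M$. It follows that $\id_Q$ is the composition of the completely positive
contractions
\[
 Q\xrightarrow{\ j\ }\cT^{**}\xrightarrow{\ \Psi\ }M
 \xrightarrow{\ \rE_Q(p\,\cdot\,p)\ }Q .
\]
Since $\cT^{**}$ is injective, so is $Q$.
\end{proof}

\subsection{Mixing representations}

The next proposition is an instance of Popa's mixing argument
\cite[Section 3]{Pop06}.

\begin{proposition}\label{prop:mixing}
Let $M=M_{\rho\oplus\sigma}$ with $\rho$ mixing and $\dim\sigma\leq1$. If
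$B\subset pMp$ is diffuse and abelian and $B\prec A$, then $\cN_{pMp}(B)''$ has a
non-zero amenable direct summand.
\end{proposition}

\begin{proof}
The algebra $N=M_\sigma$ is amenable, being the crossed product of an abelian
algebra by $\ZZ$. Let $v$ be a non-zero partial isometry with $bv=v\theta(b)$,
where $\theta:B\to A$ is a normal $*$-homomorphism. Choose unitaries $b_n\in B$
tending weakly to $0$ and put $d_n=\theta(b_n)$. We first check that
\begin{equation}\label{eq:mixing}
 \|\rE_A(x^*d_ny)\|_2\to0\qquad\text{for all }x,y\in M\ominus N .
\end{equation}
By linearity and density we may take $x,y\in\Gamma(H)''\ominus\Gamma(H_\sigma)''$.
Then
\[
 \|\rE_A(x^*d_ny)\|_2^2=\sum_{k\in\ZZ}|\widehat{d_n}(k)|^2\,
 |\langle U^ky\Omega,x\Omega\rangle|^2 .
\]
The space $\cF(H)\ominus\cF(H_\sigma)$ is spanned by tensors with a leg in
$H_\rho$, so the last factor tends to $0$ as $|k|\to\infty$. Also
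$\|d_n\|_2\leq1$ and $\widehat{d_n}(k)\to0$ for each $k$. This gives
\eqref{eq:mixing}.

Let $g\in\cN_{pMp}(B)$ and $y=v^*gv-\rE_N(v^*gv)$. Then $y=y\theta(1)$ and
$d_ny=y\theta(g^*b_ng)$, where $\theta(g^*b_ng)$ is a unitary of $A\theta(1)$. So
$\|\rE_A(y^*y)\|_2=\|\rE_A(y^*d_ny)\|_2\to0$, and $y=0$. Hence
$v^*\cN_{pMp}(B)''v\subset N$. The projection $vv^*\in B'\cap pMp$ therefore cuts
out an amenable corner of $\cN_{pMp}(B)''$, and its central support gives the
required summand.
\end{proof}

\subsection{Supplement: strong solidity}\label{sec:strong}

Only here do we use the theorem of Houdayer and Shlyakhtenko: if
$P\subset pM_\pi p$ is amenable and $P\not\prec A$, then $\cN_{pM_\pi p}(P)''$ is
amenable. See \cite[Theorem 3.5]{HS11}, and \cite[Theorem B]{Hou14} for $p\neq1$.

\begin{theorem}[{\cite[Theorem 5.2]{Rau14}}]
If $\rho$ is mixing and $\dim\sigma\leq1$, then $M=M_{\rho\oplus\sigma}$ is
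strongly solid.
\end{theorem}

\begin{proof}
Let $P\subset M$ be diffuse and amenable, and suppose that $D=\cN_M(P)''$ is not
amenable. Take a non-zero central projection $z\in D$ such that $Dz$ has no
amenable direct summand. Then $Pz\prec A$. In Theorem \ref{thm:popa} we may cut
down $e$ so that $\theta$ is injective, which makes $e$ an abelian projection. So
$e$ lies under the unit $p$ of the type I part of $Pz$, and $p$ is central in $D$.
The centre $B$ of $Pp$ is diffuse, and $b\mapsto\theta(be)$ shows that
$B\prec A$. By Proposition \ref{prop:mixing}, $\cN_{pMp}(B)''$ has an amenable
direct summand. So does its unital subalgebra $Dp$, a contradiction.
\end{proof}

\section{Rigidity results}\label{sec:rigidity}

In the next two statements, $\pi_1$ and $\pi_2$ have almost periodic parts of
dimension at least $2$, and we fix an identification $M=M_{\pi_1}=M_{\pi_2}$. We
write $A_i$, $u_i$, $K_i$, $\tmu_i$, $\nu_i$ for the objects attached to $\pi_i$,
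and $C_i=A_i'\cap M$. The two traces need not agree: neither the notion of
intertwiner nor the standard bimodule $\rL^2(M)$ depends on the trace.

\begin{proposition}\label{prop:conjugate}
There is a non-zero partial isometry $w\in M$ with $e_1=ww^*\in C_1$,
$e_2=w^*w\in C_2$ and $w^*A_1w=A_2e_2$.
\end{proposition}

\begin{proof}
Let $z\in C_1$ be the supremum of the left supports of all intertwiners from $A_1$
to $A_2$. The set of intertwiners is stable under left multiplication by $C_1$. So
$z$ is central in $C_1$, that is, $z\in A_1$ by Lemma \ref{lem:commutant}. If
$z\neq1$, then $A_1(1-z)$ has the non-amenable relative commutant $C_1(1-z)$, and
Theorem \ref{thm:solid} gives a non-zero intertwiner with left support under
$1-z$. Hence $z=1$.

By symmetry there is a non-zero intertwiner $v$ from $A_2$ to $A_1$, with
homomorphism $\theta$. Since $z=1$, there is an intertwiner $x$ from $A_1$ to
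$A_2$, with homomorphism $\psi$, such that $y=vx\neq0$. Then
\[
 u_2y=yf,\qquad\text{where } f=\psi(\theta(u_2))\in A_2 .
\]
So the joint spectral measure of the vector $y$, for left and right multiplication
by $u_2$, is carried by the graph $\{(f(t),t)\}$. By Lemma \ref{lem:spectral}, the
part of this graph where $f(t)/t$ is not an atom of $\tmu_2$ is null. As $K_2$ is
countable, there is $k\in K_2$ such that the indicator function $q\in A_2$ of
$\{t:f(t)=kt\}$ satisfies $yq\neq0$. In particular $xq\neq0$.

The von Neumann algebra $\psi(A_1)q$ contains $fq=ku_2q$, so it equals $A_2q$. Thus
$xq$ is a non-zero intertwiner for the surjection $\psi(\cdot)q:A_1\to A_2q$. Take
for $w$ its polar part.
\end{proof}

\begin{theorem}\label{thm:invariants}
Each of the following properties holds for $i=1$ if and only if it holds for $i=2$:
\textup{(a)} $K_i$ is finite; \textup{(b)} $\tmu_i$ is purely atomic;
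\textup{(c)} $\tmu_i$ is singular with respect to $m$.
\end{theorem}

\begin{proof}
Take $w$ from Proposition \ref{prop:conjugate}, and let $1_{Y_i}\in A_i$ be the
central support of $e_i$ in $C_i$. Then $A_ie_i\cong\rL^\infty(Y_i)$. After
discarding null sets, conjugation by $w$ is therefore given by a Borel bijection
$\varphi:Y_1\to Y_2$ preserving the class of $m$. The unitary $\xi\mapsto w^*\xi w$
from $e_1\rL^2(M)e_1$ onto $e_2\rL^2(M)e_2$ transports the joint spectral measures
along $\varphi\times\varphi$.

The joint spectral projections for $u_i$ commute with left and right multiplication
by $C_i$. So such a projection vanishes on $e_i\rL^2(M)e_i$ if and only if it
vanishes on $1_{Y_i}\rL^2(M)1_{Y_i}$. By Lemma \ref{lem:spectral},
$\varphi\times\varphi$ carries the class of $\nu_1|_{Y_1\times Y_1}$ to that of
$\nu_2|_{Y_2\times Y_2}$. Disintegrating over the second coordinate, we find
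\begin{equation}\label{eq:fibres}
 \varphi_*\bigl((\tmu_1*\delta_t)|_{Y_1}\bigr)\sim
 (\tmu_2*\delta_{\varphi(t)})|_{Y_2}\qquad\text{for almost every }t\in Y_1 .
\end{equation}
We drop the index $i$ and read off (a)--(c) from the fibres $(\tmu*\delta_t)|_Y$,
$t\in Y$.

The fibre at $t$ has $\sum_{k\in K}1_Y(kt)$ atoms. This number is finite if $K$ is
finite. If $K$ is infinite, it acts ergodically on $\rS^1$. The sum is a
$K$-invariant function on $\rS^1$ with infinite integral, so it is infinite almost
everywhere. This settles (a).

If $\tmu$ is purely atomic (respectively singular), so are all fibres. Otherwise let
$\kappa\neq0$ be its non-atomic (respectively absolutely continuous) part. The
measure $\kappa*\kappa$ is of the same kind, and $\kappa*\kappa\ll\tmu*\tmu\ll\tmu$.
It charges every neighbourhood of $1$, because $\kappa$ is symmetric. The function
$k\mapsto m(Y\cap k^{-1}Y)$ is continuous and positive at $1$, so
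\[
 \int_Y(\kappa*\kappa*\delta_t)(Y)\rd m(t)
 =\int_{\rS^1}m(Y\cap k^{-1}Y)\rd(\kappa*\kappa)(k)>0 .
\]
Hence, for a non-negligible set of $t\in Y$, the fibre is not purely atomic
(respectively not singular). Now (b) and (c) follow from \eqref{eq:fibres}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
In classes (1) and (2), the measure $\tmu$ is not singular. In classes (3) and (4)
it is not purely atomic. It is singular there, being a countable sum of multiples
of point masses and of translates of convolution powers of the spectral measure of
$\rho$. In classes (5) and (6) it is purely atomic. The group $K$ is infinite in
(1), (3), (5) and finite in (2), (4), (6). So Theorem \ref{thm:invariants}
separates the first six classes.

Suppose finally that $M=M_{\pi_1}=M_{\pi_2}$, with $\pi_1$ in one of these classes
and $\pi_2$ in class (7). By Lemma \ref{lem:commutant} and Theorem
\ref{thm:solid}, $A_1\prec A_2$. By Proposition \ref{prop:mixing}, $\cN_M(A_1)''$
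has an amenable direct summand. This is impossible, since it contains the
non-amenable factor $\rL G$ of Lemma \ref{lem:commutant} as a unital subalgebra.
\end{proof}

\end{document}
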